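\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\pp{\mathfrak p}
\def\qq{\mathfrak q}
\def\rr{\mathfrak r}
\def\fs{\mathfrak s}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\vv{\mathfrak v}
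\def\ww{\mathfrak w}
\def\PP{\mathfrak P}
\def\QQ{\mathfrak Q}
\def\MM{\mathfrak M}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\cP{\mathcal P}
\def\cC{\mathcal C}

\begin{document}

\title{Small perturbations of arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\mm)$ be a complete local ring, $I$ an arbitrary ideal, and $I'$ an ideal congruent to $I$ modulo a high power of $\mm$. We determine all possible leading terms of the difference between the Hilbert functions of $R/I$ and $R/I'$, and we prove the corresponding statement for normal cones along any ideal. The answer is given by the associated primes of $I$. If $I$ is prime, then every small perturbation of the same dimension is prime and has the same tangent cone. If $I$ is unmixed, then the tangent cone is preserved whenever the dimension and the multiplicity are, and for this it suffices to perturb in order $(2s+2)!\,\hdeg(R/I)$, where $s=\dim R/I$.
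\end{abstract}

\maketitle

\section{Introduction}

This paper starts from the work of Quy and V.~D.~Trung \cite{QT1} on Hilbert functions and local cohomology under small perturbations. The underlying problem is to decide how much of a singularity is determined by its equations modulo a high power of the maximal ideal.

For isolated singularities the ring itself is determined. Samuel \cite{Sa} proved this for hypersurfaces. Hironaka \cite{H} proved it for reduced equidimensional quotients of power series rings over a field, provided that the perturbed ring is again reduced and equidimensional of the same dimension; see also Cutkosky and Srinivasan \cite{CS}. Hironaka's theorem places no restriction on the number of equations.

For non-isolated singularities the isomorphism class usually changes, and attention has turned to the Hilbert function. Srinivas and Trivedi \cite{ST1} showed that it cannot increase under a small perturbation. Ma, Quy and Smirnov \cite{MQS} showed that it does not change when one perturbs a filter regular sequence, and Quy and N.~V.~Trung \cite{QT2} extended this to normal cones. Explicit orders of perturbation are given in \cite{ST2} for Cohen-Macaulay rings, in \cite{QT1} for generalized Cohen-Macaulay rings, and in \cite{QT2, TT} for any local ring. In particular, Tan and V.~D.~Trung \cite{TT} obtain the order $(2s+1)\hdeg(R/I)$ in equal characteristic, where $s=\dim R/I$ and $\hdeg$ is the homological degree. The equalities in these papers concern ideals that are complete intersections away from the center of the perturbation.

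Much less is known for other ideals. There are results for special classes, such as a theorem of Elias on curves and its extension by Duarte \cite[Theorem 4.5]{D1}, and recent work on maximal minors \cite{X}. For an arbitrary ideal, Duarte \cite{D1, D2} proved that Betti numbers and local cohomology are preserved, but under the \emph{hypothesis} that the Hilbert function is preserved. We use his notion of perturbation, which includes all perturbations of a set of generators.

\begin{Notation}
Let $(R,\mm)$ be a Noetherian local ring and $I,J\subseteq\mm$ ideals. For $N>0$ we put
$$\cC_N(I,J)=\{I' \mid I'+J^N=I+J^N\},\qquad \cC_N(I)=\cC_N(I,\mm).$$
We write $\ini_J(I)$ for the kernel of $\gr_J(R)\to\gr_J(R/I)$. For $\pp\in\Ass(R/I)$ we write $\lambda_\pp$ for the length of $H^0_\pp((R/I)_\pp)$. The $\delta$-dimensional cycle of a module $E$ of dimension at most $\delta$ is denoted by $[E]_\delta$.
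\end{Notation}

\begin{Question}\label{question}
Let $I$ be an arbitrary ideal. How can the Hilbert function of $R/I$ change under a small perturbation, and which conditions prevent it from changing?
\end{Question}

For large $N$ the ring $\gr_J(R/I')$ is a quotient of $\gr_J(R/I)$. The latter can have many components and embedded components even when $I$ is prime, and one might expect to lose them one at a time. Our first main result says that this does not happen. In the top dimension, what is lost consists of whole normal cones of associated primes of $I$.

\begin{Theorem}\label{result 1}
Let $(R,\mm)$ be a complete local ring and $I,J\subseteq \mm$ ideals. There is $N>0$ such that for all $I'\in\cC_N(I,J)$ we have $\ini_J(I)\subseteq\ini_J(I')$, and if $E=\ini_J(I')/\ini_J(I)$ is non-zero of dimension $\delta$, then
\begin{equation}\label{cycle}
[E]_\delta=\sum_\pp a_\pp\,[\gr_J(R/\pp)]_\delta\quad\text{with integers } 0\le a_\pp\le\lambda_\pp.
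\end{equation}
Here $\pp$ runs over the associated primes of $R/I$ with $\dim R/\pp=\delta$ and $J\not\subseteq\pp$. Conversely, for every $N$, each non-zero cycle of this form arises from some $I'\in\cC_N(I,J)$.
\end{Theorem}

For Hilbert functions we obtain the following answer to Question \ref{question}.

\begin{Theorem}\label{result 2}
Let $(R,\mm)$ be a complete local ring and $I$ an ideal with $s=\dim R/I\ge1$. There is $N>0$ such that the following hold for all $I'\in\cC_N(I)$.
\begin{enumerate}
\item Either $\ini_\mm(I')=\ini_\mm(I)$, or $HF(R/I)-HF(R/I')$ is eventually a polynomial of degree $\delta\ge1$ with leading coefficient $\frac1{\delta!}\sum a_\pp\, e(R/\pp)$. The sum is over the $\delta$-dimensional associated primes of $R/I$, and the $a_\pp$ are integers with $0\le a_\pp\le\lambda_\pp$.
\item Suppose that all associated primes $\pp\ne\mm$ of $R/I$ have dimension $s$. If $\dim R/I'=s$ and $e(R/I')=e(R/I)$, then $\ini_\mm(I')=\ini_\mm(I)$.
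\item Suppose that $I$ is prime. If $\dim R/I'=s$, then $I'$ is prime and $\ini_\mm(I')=\ini_\mm(I)$.
\item Suppose that $R/I$ is reduced and equidimensional, and that either $R$ contains a field or the residue characteristic is a non-zero-divisor on $R/I$. If $I'$ is unmixed and $\dim R/I'=s$, then $\ini_\mm(I')=\ini_\mm(I)$.
\end{enumerate}
\end{Theorem}

By (3), a complete local domain has the same tangent cone as every local ring of the same dimension that shares a sufficiently high truncation with it. Part (4) is modelled on Hironaka's theorem and drops the isolated singularity. Part (2) applies to every generalized Cohen-Macaulay ring $R/I$. Together with \cite{D2}, it extends both conclusions of \cite{QT1}, on Hilbert functions and on local cohomology, to arbitrary presentations of such rings (Corollary \ref{lc}).

Quy and V.~D.~Trung hoped for orders of perturbation that are controlled by an extended degree in any local ring. Our last main result gives a linear bound, for every ideal and in every characteristic.

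\begin{Theorem}\label{result 3}
Let $(R,\mm)$ be a complete local ring and $I$ an ideal with $s=\dim R/I\ge1$. Let
$$N=(2s+2)!\,\hdeg(R/I).$$
Then for all $I'\in\cC_N(I)$, either $\ini_\mm(I')=\ini_\mm(I)$, or $HF(R/I)-HF(R/I')$ is eventually a polynomial of degree $\dim R/\pp$ for some associated prime $\pp\neq\mm$ of $R/I$. In particular, Theorem \ref{result 2}(2) holds with this $N$.
\end{Theorem}

Completion does not affect Hilbert functions, so these results apply to any local ring once the hypotheses are imposed on $\widehat R/I\widehat R$. They complement the theorems on filter regular sequences, which need no condition on the perturbed generators, and they do not replace them.

Let us describe the method. A classical model is Hironaka's flatness criterion for a family over a smooth curve with reduced special fiber. A perturbation does not come with such a family, so we use the extended Rees algebra, with parameter $u$. We show that $E$ lifts, as an ideal with flat quotient, modulo a high power of $u$. Local cohomology of the Rees algebra then restricts the components of $E$. The main step is to show that the components of $\gr_J(R/\pp)$ all occur with the same coefficient $a_\pp$. We do this by a limit argument at the codimension two points where they meet, followed by Grothendieck's connectedness theorem.

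Section 2 collects the tools we need. We prove Theorem \ref{result 1} in Section 3, Theorem \ref{result 2} in Section 4, and Theorem \ref{result 3} in Section 5.

\section{Preliminaries}

Rings are Noetherian, and modules other than local cohomology modules are finitely generated. An ideal $I\subseteq R$ is \emph{unmixed} if all associated primes of $R/I$ have the same dimension. For an $\mm$-primary ideal $J$ we put $HF_J(R/I)(n)=\ell(R/(I+J^{n+1}))$, and we omit $J$ when $J=\mm$.

Let $M$ be a module of dimension at most $j$ over a local ring $B$. We put
$$[M]_j=\sum_{\dim B/\qq=j}\ell(M_\qq)[\qq].$$
If $M/\fa M$ has finite length, then $\mu_j(\fa,M)$ denotes the multiplicity $e(\fa,M)$ when $\dim M=j$, and $0$ otherwise. Dimensions and cycles of graded modules are computed at the graded maximal ideal.

We set $J^k=R$ for $k\le0$. The \emph{extended Rees algebra} of $A=R/I$ is
$$\cR_J(A)=\bigoplus_{k\in\mathbb Z}J^kA\,t^k\subseteq A[t,u],\qquad u=t^{-1}.$$
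Its graded maximal ideal is $\MM=(u,\mm,Jt)$.

\begin{Remark}\label{facts}
We use the following standard facts.
\begin{enumerate}
\item If $I\subseteq I'$ and $\ini_J(I)=\ini_J(I')$, then $I=I'$. If $\ini_J(I)$ is generated in degrees at most $c$, then $I\cap J^k\subseteq J^{k-c}I$ for all $k$ (see \cite[Proposition 2.3]{QT2}).
\item The element $u$ is a non-zero-divisor of $B=\cR_J(A)$, with $B/uB=\gr_J(A)$ and $B[u^{-1}]=A[t,u]$. Hence the associated primes of $B$ are the ideals $\tilde\pp=\pp A[t,u]\cap B$ for $\pp\in\Ass A$, and $H^0_{\tilde\pp}(B_{\tilde\pp})$ has length $\lambda_\pp$. Moreover $B/\tilde\pp=\cR_J(R/\pp)$ has dimension $\dim R/\pp+1$. If $R$ is complete, $\gr_J(R/\pp)$ is equidimensional of dimension $\dim R/\pp$.
\item Let $(C,\fc)$ be a local quotient of a regular ring. By Grothendieck's finiteness theorem \cite[9.5.2]{BS}, $H^1_\fc(M)$ has finite length if and only if $M$ has no associated prime of dimension one.
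\end{enumerate}
\end{Remark}

\begin{Definition}
Let $u$ be a non-zero-divisor of a ring $B$, and $E$ an ideal of $B/uB$. A \emph{lifting of order $n$} of $E$ is an ideal $\cE$ of $B/u^nB$ whose image in $B/uB$ is $E$, and which satisfies $\cE\cap u^j(B/u^nB)=u^j\cE$ for $0\le j\le n$.
\end{Definition}

If $\cE$ is such a lifting and $1\le j\le n$, then $\cE/u^j\cE$ embeds in $B/u^jB$ as a lifting of order $j$, and $u^{j-1}\cE/u^j\cE\cong E$. Liftings are compatible with localization.

\begin{Lemma}\label{lifting}
Suppose that $I\cap J^k\subseteq J^{k-c}I$ for all $k$, and that $I\subseteq I'+J^{c+n}$, where $c\ge 0$ and $n\ge1$. Then $\ini_J(I)\subseteq\ini_J(I')$, and the ideal $E=\ini_J(I')/\ini_J(I)$ of $\gr_J(R/I)$ has a lifting of order $n$ with respect to $B=\cR_J(R/I)$.
\end{Lemma}

\begin{proof}
Let $f\in I\cap J^k$. Then $f\in J^{k-c}I\subseteq I'+J^{k+n}$, so $f=f'+g$ with $f'\in I'\cap J^k$ and $g\in J^{k+n}$. In $\cR_J(R)$ this reads $ft^k=f't^k+u^n(gt^{k+n})$. Hence there is a natural surjection
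$$B/u^nB\longrightarrow B'/u^nB',\qquad B'=\cR_J(R/I').$$
Let $\cE$ be its kernel. Reducing modulo $u$, we see that $\ini_J(I)\subseteq\ini_J(I')$ and that $\cE$ maps onto $E$. Suppose that $u^jy\in\cE$. Since $u$ is a non-zero-divisor of $B'$, the image of $y$ in $B'/u^nB'$ is a multiple of $u^{n-j}$. So $y\in\cE+u^{n-j}(B/u^nB)$, and $u^jy\in u^j\cE$.
\end{proof}

The next lemma lets us change the filtration. It follows Eisenbud's method of approximating complexes \cite{E}; compare \cite[Theorem 3.6]{D1}.

\begin{Lemma}\label{change}
Let $L,J\subseteq\mm$ be ideals with the same radical. There is $N$ such that for all $I'\in\cC_N(I,L)$, the equality $\ini_L(I')=\ini_L(I)$ implies $\ini_J(I')=\ini_J(I)$.
\end{Lemma}

\begin{proof}
Choose an exact sequence $F_2\xrightarrow{g}F_1\xrightarrow{f}R\to R/I\to0$ with $F_1,F_2$ free. Let $\ini_L(I)$ be generated in degrees at most $c$, and let $N>c$. Choose $f':F_1\to I'$ with $f'\equiv f$ modulo $L^N$. By Lemma \ref{lifting},
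$$\ini_L(I)\subseteq\ini_L(f'(F_1))\subseteq\ini_L(I')=\ini_L(I),$$
so $f'(F_1)=I'$. The entries of $f'g$ lie in $I'\cap L^N\subseteq f'(L^{N-c}F_1)$. Hence there is $g'\equiv g$ modulo $L^{N-c}$ with $f'g'=0$.

Choose $a\ge 0$ such that $I\cap J^k\subseteq f(J^{k-a}F_1)$ and $g(F_2)\cap J^kF_1\subseteq g(J^{k-a}F_2)$ for all $k$. Take $N$ so large that $L^{N-c}\subseteq J^{a+1}$. Then $\ini_J(I)\subseteq\ini_J(I')$ by Lemma \ref{lifting}.

For the other inclusion, let $0\ne y\in I'$, and write $y=f'(z)$ with $z\in J^kF_1$ and $k$ maximal. Suppose that $f(z)\in J^{k+a+1}$. Then $z=z_1+g(w)$ with $z_1\in J^{k+1}F_1$ and $w\in J^{k-a}F_2$. The element $z-g'(w)$ lies in $J^{k+1}F_1$ and is mapped to $y$ by $f'$, which contradicts the choice of $k$. Thus $f(z)\notin J^{k+a+1}$, whereas $y-f(z)\in J^{k+a+1}$. So $y$ and $f(z)\in I$ have the same initial form.
\end{proof}

We shall take limits of modules by means of Schoutens' cataproducts \cite[Chapter 8]{Sc}. Fix a non-principal ultrafilter $\omega$ on the positive integers, and write $\prod_\omega$ for the ultraproduct. A sequence $M=(M_n)$ of modules over a local ring $(C,\fc)$ is \emph{bounded} if the numbers of generators of the $M_n$ are bounded. In that case we put
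$$M^\sharp=\varprojlim_k\ \prod\nolimits_\omega M_n/\fc^kM_n.$$
The constant sequence $C$ gives a ring $C^\sharp$.

\begin{Remark}\label{limits}
Ultraproducts are exact and commute with tensoring by a finitely presented module. This gives the following properties.
\begin{enumerate}
\item $C^\sharp$ is a complete Noetherian local ring, flat over $C$, with maximal ideal $\fc C^\sharp$. Its residue field is the ultrapower of $C/\fc$, a separable extension. So $C\to C^\sharp$ is formally smooth, and by Andr\'e's theorem \cite{A} it is regular if $C$ is excellent.
\item $M^\sharp$ is a finitely generated $C^\sharp$-module, and $(L\otimes_CM)^\sharp=L\otimes_CM^\sharp$ for every $C$-module $L$. If $\fa$ is $\fc$-primary, then $M^\sharp/\fa M^\sharp=\prod_\omega M_n/\fa M_n$ has length $\lim_\omega\ell(M_n/\fa M_n)$.
\item If $D$ is a finite $C$-algebra, then $D\otimes_CM^\sharp=\prod_\fs((D\otimes_CM)_\fs)^\sharp$. Here $\fs$ runs over the maximal ideals of $D$, and the factors are formed over $D_\fs$.
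\end{enumerate}
\end{Remark}

Suppose that $C$ is excellent and $C_{\rm red}$ is normal. By (1), the ring $(C^\sharp)_{\rm red}=C_{\rm red}\otimes_CC^\sharp$ is a normal local domain. We define $\rho(M)$ to be the length of $M^\sharp$ at the unique minimal prime of $C^\sharp$. The associativity formula gives
\begin{equation}\label{rank}
\mu_{\dim C}(\fa,M^\sharp)=\rho(M)\,e(\fa,C_{\rm red})
\end{equation}
for every $\fc$-primary ideal $\fa$.

\begin{Lemma}\label{semicontinuity}
Let $(C,\fc)$ be an excellent local ring of dimension two such that $C_{\rm red}$ is normal. Let $\vv$ be a prime of height one and $M$ a bounded sequence of $C$-modules. Then $\rho(M_\vv)\le\rho(M)$.
\end{Lemma}

\begin{proof}
Choose $x\in\fc\setminus\vv$ and put $e=e(x,C/\vv)$. A module $L$ killed by $\vv^j$ satisfies $\ell(L/x^iL)\ge\mu_1(x^i,L)=ie\,\ell(L_\vv)$. Apply this to $L=M_n/\vv^jM_n$, take the limit along $\omega$, divide by $i$, and let $i\to\infty$. We get
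$$\mu_1(x,M^\sharp/\vv^jM^\sharp)\ \ge\ e\,\ell\big((M_\vv)^\sharp/\vv^j(M_\vv)^\sharp\big)=e\,\rho(M_\vv)\,j+O(1).$$
The ring $C^\sharp/\vv C^\sharp$ is reduced. So for each of its minimal primes $\vv'$, the localization of $(C^\sharp)_{\rm red}$ at $\vv'$ is a discrete valuation ring whose maximal ideal is generated by $\vv$. The left-hand side is therefore
$$\sum_{\vv'}\big(\rho(M)j+O(1)\big)\,e(x,C^\sharp/\vv')=e\,\rho(M)\,j+O(1).$$
Now let $j\to\infty$.
\end{proof}

Finally, we recall Vasconcelos' homological degree. Let $M$ be a module of dimension $d$ over a complete local ring $(R,\mm)$, and let $K^i(M)$ be the Matlis dual of $H^i_\mm(M)$. One puts $\hdeg(M)=\ell(M)$ if $d\le0$, and otherwise
$$\hdeg(M)=e(M)+\sum_{i=0}^{d-1}\binom{d-1}{i}\hdeg(K^i(M)).$$

\begin{Remark}\label{hdeg}
Assume that the residue field is infinite. The following facts are proved in \cite{V}; see \cite[Section 2]{TT} for the local versions.
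\begin{enumerate}
\item $\hdeg(M)=\hdeg(M/H^0_\mm(M))+\ell(H^0_\mm(M))$.
\item $\hdeg(M/xM)\le\hdeg(M)$ for a general $x\in\mm$.
\item If $A=R/I$ has dimension $s\ge1$, there are $x_1,\dots,x_s\in\mm$ with $\mm^{r+1}A=(x_1,\dots,x_s)\mm^rA$ for $r=s!\hdeg(A)-1$.
\end{enumerate}
\end{Remark}

\section{Normal cones under small perturbations}

The following proposition is the main step of the paper.

\begin{Proposition}\label{key}
Let $B$ be a local ring essentially of finite type over a complete local ring, and let $u$ be a non-zero-divisor in its maximal ideal. Assume that the normalization of $B/\PP$ is local for every $\PP\in\Ass B$. Then there is $n$ with the following property. If an ideal $E\ne0$ of $B/uB$, of dimension $\delta$, has a lifting of order $n$, then
$$[E]_\delta=\sum_\PP a_\PP\,[B/(\PP+uB)]_\delta\quad\text{with integers }0\le a_\PP\le\ell(H^0_\PP(B_\PP)),$$
where $\PP$ runs over the associated primes of $B$ of dimension $\delta+1$.
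\end{Proposition}

\begin{proof}
A minimal prime $\qq$ of $E$ is associated to $B/uB$, and $E_\qq\subseteq H^0_\qq((B/uB)_\qq)$. So there are only finitely many possibilities for $\delta$ and $[E]_\delta$. It therefore suffices to prove the following. Let $(E_n)$ be ideals of the same dimension $\delta$ and with the same cycle $\sum m_\qq[\qq]$, such that $E_n$ has a lifting $\cE_n$ of order $n$. Then $\sum m_\qq[\qq]$ has the stated form. We write $\cE=(\cE_n)$.

Let $\PP_1,\dots,\PP_k$ be the associated primes of $B$ of dimension $\delta+1$. Let $U$ be the largest ideal of $B$ of dimension at most $\delta+1$, and put $T=B/\Ann U$. Then $U_{\PP_i}=H^0_{\PP_i}(B_{\PP_i})$, and the $\PP_i$ are the minimal primes of $T$ of dimension $\delta+1$.

The ring $T_{\PP_i}$ is Artinian, and its residue field is the fraction field of $B/\PP_i$. Lift finitely many module generators of the normalization of $B/\PP_i$ to $T_{\PP_i}$, and let $D_i$ be the $B$-algebra they generate. The lifts are integral over $B$. So $D_i$ is a finite $B$-algebra, and its reduction $\bar D_i$ is the normalization of $B/\PP_i$, a local domain of dimension $\delta+1$. Put $D=\prod D_i$ and $\bar D=\prod\bar D_i$. The kernel and cokernel of $T\to D$ have dimension at most $\delta$.

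Let $\rr$ be a prime of $B$ such that $\cE_\rr$ is bounded, and put $j=\delta+1-\dim B/\rr$. Every prime $\fs$ of $D$ over $\rr$ has height $j$, because the $\bar D_i$ are catenary local domains. We write $[\fs:\rr]$ for the degree of the residue field extension, and we put $\rho(\fs)=\rho((D\otimes_B\cE)_\fs)$. If $\fa\subseteq\rr$ and $D_\rr/\fa D_\rr$ has finite length, then Remark \ref{limits}(3) and \eqref{rank} give
\begin{equation}\label{sum}
\mu_j\big(\fa,D\otimes_B(\cE_\rr)^\sharp\big)=\sum_{\fs\mid\rr}[\fs:\rr]\,\rho(\fs)\,e(\fa,\bar D_\fs).
\end{equation}

\medskip
\noindent{\bf Claim 1.} Let $\qq$ be a prime of $B$ containing $u$, with $\dim B/\qq=\delta$. Then $\cE_\qq$ is bounded and
$$m_\qq=\sum_{\vv\mid\qq}[\vv:\qq]\,\rho(\vv)\ord_\vv(u).$$
Moreover $\rho(\vv)\le\ell(U_{\PP_i})$ if $\vv$ is a prime of $D_i$ over $\qq$.

\begin{proof}[Proof of Claim 1]
For $n\ge j$ the module $(\cE_n/u^j\cE_n)_\qq$ has length $jm_\qq$. In particular $\cE_\qq$ is bounded. This module lies in the fixed module $H_j=H^0_\qq(B_\qq/u^jB_\qq)$, which has finite length. Put $V=(\cE_\qq)^\sharp$. Then $V/u^jV$ has length $jm_\qq$, and there are compatible embeddings
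$$V/u^jV\subseteq H_j\otimes B_\qq^\sharp\subseteq B_\qq^\sharp/u^jB_\qq^\sharp.$$
Passing to the inverse limit, we see that $V$ is an ideal of $B_\qq^\sharp$ with $\dim V\le1$ and $\mu_1(u,V)=m_\qq$.

The associated primes of $(B/U)_\qq$ have dimension at least two. So its zeroth local cohomology vanishes, and its first local cohomology has finite length by Remark \ref{facts}(3). The same holds for $(B/U)\otimes B_\qq^\sharp$ by flat base change. Hence this module has no non-zero submodule of dimension at most one, and $V\subseteq U\otimes B_\qq^\sharp$.

In particular, $V$ is a $T$-module. The map $T_\qq\to D_\qq$ is an isomorphism on the punctured spectrum of $B_\qq$. So $\mu_1(u,D\otimes_BV)=\mu_1(u,V)=m_\qq$, and the formula follows from \eqref{sum}. For the same reason, $D\otimes_BV\to D\otimes_BU\otimes_BB_\qq^\sharp$ is injective on the punctured spectrum. Comparing lengths at the minimal prime of $D_\vv^\sharp$ gives $\rho(\vv)\le\ell(U_{\PP_i})$.
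\end{proof}

\noindent{\bf Claim 2.} Let $\rr$ be a prime of $B$ containing $u$, with $\dim B/\rr=\delta-1$. Then $\cE_\rr$ is bounded. If $\ww$ is a prime of $D$ over $\rr$, and $\vv\subset\ww$ is a prime of height one containing $u$, then $\rho(\vv)=\rho(\ww)$.

\begin{proof}[Proof of Claim 2]
Choose $x\in\rr$ outside the finitely many primes of dimension $\delta$ in the supports of the $E_n$ and of $D/uD$. Put
$$e=\sum_{\qq\subset\rr}m_\qq\,e(x,B_\rr/\qq B_\rr),\qquad h=\ell\big(H^0_\rr((B/uB)_\rr)\big).$$
The module $(E_n)_\rr$ has dimension at most one, and $\mu_1(x,(E_n)_\rr)=e$. The kernel of $x^j$ on it has length at most $h$, so the cokernel has length at most $je+h$. Since $\cE_n/u^j\cE_n$ is filtered by $j$ copies of $E_n$, we obtain
$$\ell\big((\cE_n/(u^j,x^j)\cE_n)_\rr\big)\le j(je+h)\quad\text{for } n\ge j.$$
Thus $\cE_\rr$ is bounded. Put $W=(\cE_\rr)^\sharp$. Applying Remark \ref{limits}(2) to the ideals $(u^j,x^j)+\rr^l$ for all $l$, we get $\ell(W/(u^j,x^j)W)\le j(je+h)$. Hence $\dim W\le2$ and
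$$j^2\mu_2((u,x),W)\le j(je+h)$$
for all $j$. This gives $\mu_2((u,x),W)\le e$. The cokernel of $W\to D\otimes_BW$ has dimension at most one, so also
\begin{equation}\label{ineq}
\mu_2((u,x),D\otimes_BW)\le e.
\end{equation}

For each pair $\vv\subset\ww$ as in the claim, consider the positive integer
$$w(\vv,\ww)=[\ww:\rr]\,\ord_\vv(u)\,e(x,(D/\vv)_\ww).$$
We have $e((u,x),\bar D_\ww)=\sum_{\vv}\ord_\vv(u)\,e(x,(D/\vv)_\ww)$. So by \eqref{sum}, the left side of \eqref{ineq} is $\sum w(\vv,\ww)\rho(\ww)$, summed over all pairs. On the other hand, if $\vv$ lies over $\qq\subset\rr$, then
$$[\vv:\qq]\,e(x,B_\rr/\qq B_\rr)=\sum_{\ww\mid \rr,\ \ww\supset\vv}[\ww:\rr]\,e(x,(D/\vv)_\ww).$$
So by Claim 1, the right side of \eqref{ineq} is $\sum w(\vv,\ww)\rho(\vv)$. Therefore
$$\sum w(\vv,\ww)\big(\rho(\ww)-\rho(\vv)\big)\le0.$$
Every term is non-negative by Lemma \ref{semicontinuity}, so every term is zero.
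\end{proof}

We can now finish the proof. We assert that $\rho(\vv)$ takes a single value $a_i$ on the minimal primes $\vv$ of $u\bar D_i$. If $\delta=0$, there is only one such prime. Let $\delta\ge1$. The completion of $\bar D_i$ is a domain of dimension $\delta+1$. By Grothendieck's connectedness theorem \cite[19.2]{BS}, the hypersurface $u=0$ in it is connected in dimension $\delta-1$. Contracting primes to $\bar D_i$, we see that any two minimal primes of $u\bar D_i$ are joined by a chain of such primes in which consecutive members lie in a common prime of height two. So the assertion follows from Claim 2.

By Claim 1 we have $0\le a_i\le\ell(U_{\PP_i})$ and
$$m_\qq=\sum_ia_i\,\ell\big((\bar D_i/u\bar D_i)_\qq\big)=\sum_ia_i\,\ell\big((B/(\PP_i+uB))_\qq\big).$$
The second equality holds because $(B/\PP_i)_\qq$ is either zero or a one-dimensional domain with finite normalization $(\bar D_i)_\qq$. The proof is complete.
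\end{proof}

We first apply the proposition under a one-sided hypothesis on $I'$.

\begin{Theorem}\label{one-sided}
Let $(R,\mm)$ be a complete local ring and $I,J\subseteq\mm$ ideals. There is $N$ such that for every ideal $I'\subseteq\mm$ with $I\subseteq I'+J^N$ we have $\ini_J(I)\subseteq\ini_J(I')$. Moreover, if $E=\ini_J(I')/\ini_J(I)$ is non-zero of dimension $\delta$, then \eqref{cycle} holds with $\pp$ running over all $\delta$-dimensional associated primes of $R/I$.
\end{Theorem}

\begin{proof}
Let $B=\cR_J(R/I)_\MM$. By Lemma \ref{lifting}, Remark \ref{facts}(2) and Proposition \ref{key}, it suffices to check that, for each prime $\pp$, the normalization $S$ of $\cR_J(R/\pp)$ has only one prime over $\MM$.

The ring $S$ is graded and finite over $\cR_J(R/\pp)$. Its degree zero part $S_0$ is the normalization of $R/\pp$, which is local because $R$ is complete. A prime of $S$ over $\MM$ is minimal over $\MM S$, hence graded. The quotient by it is a graded domain that is finite over $R/\mm$, so it lives in degree zero. Thus the prime is the sum of the maximal ideal of $S_0$ and all $S_k$ with $k\neq0$.
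\end{proof}

\begin{proof}[Proof of Theorem \ref{result 1}]
Put $A=R/I$ and $G=\gr_J(A)$. Take $N$ as in Theorem \ref{one-sided}, and so large that $H^0_{G_+}(G)$ vanishes in degrees at least $N$. If $I'\in\cC_N(I,J)$, then $E$ lives in degrees at least $N$. So no associated prime of $E$ contains $G_+$. If $J\subseteq\pp$, then $\gr_J(R/\pp)=R/\pp$ is killed by $G_+$, and hence $a_\pp=0$. This proves the first part.

For the converse, let the integers $a_\pp$ be given. For each $\pp$ choose an ideal $K(\pp)\subseteq H^0_\pp(A)$ with $\ell(K(\pp)_\pp)=a_\pp$. Put $K=J^N\sum_\pp K(\pp)$, and define $I'\supseteq I$ by $I'/I=K$. Then $I'\in\cC_N(I,J)$. Since no $\pp$ contains $J$, we have $[K]_\delta=\sum a_\pp[\pp]$. The ideal $\tilde K=\bigoplus_k(K\cap J^kA)t^k$ of $\cR_J(A)$ has cycle $\sum a_\pp[\tilde\pp]$ in dimension $\delta+1$, and $E=\tilde K/u\tilde K$. The associativity formula for the multiplicity of $u$, applied at each $\delta$-dimensional prime, gives \eqref{cycle}.
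\end{proof}

\begin{Corollary}\label{prime}
Let $(R,\mm)$ be a complete local ring, $I$ a prime ideal and $J\subseteq\mm$ any ideal. There is $N$ such that every ideal $I'\subseteq\mm$ with $I\subseteq I'+J^N$ and $\dim R/I'\ge\dim R/I$ is prime and satisfies $\ini_J(I')=\ini_J(I)$.
\end{Corollary}

\begin{proof}
Let $s=\dim R/I$ and take $N$ as in Theorem \ref{one-sided}. Choose a prime $\pp'\supseteq I'$ with $\dim R/\pp'\ge s$. The theorem applies to both $I'$ and $\pp'$, so $\ini_J(I)\subseteq\ini_J(I')\subseteq\ini_J(\pp')$. If $E=\ini_J(\pp')/\ini_J(I)$ were non-zero, it would have dimension $s$ and $[E]_s=[\gr_J(R/I)]_s$. Then $\gr_J(R/\pp')=\gr_J(R/I)/E$ would have dimension less than $s$, which is false. So the three initial ideals are equal, and $I'=\pp'$.
\end{proof}

\section{Hilbert function under small perturbations}

In this section $R$ is complete and $s=\dim R/I\ge1$. Let $J$ be $\mm$-primary and suppose that $\ini_J(I)\subseteq\ini_J(I')$, with quotient $E$. Then
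\begin{equation}\label{difference}
HF_J(R/I)(n)-HF_J(R/I')(n)=\sum_{k\le n}\ell(E_k).
\end{equation}
If $E\neq0$, this is eventually a polynomial of degree $\delta=\dim E$. If \eqref{cycle} holds, its leading coefficient is $\frac1{\delta!}\sum a_\pp\,e(J,R/\pp)$.

\begin{proof}[Proof of Theorem \ref{result 2}]
Part (1) follows from Theorem \ref{result 1} and \eqref{difference}; note that $\delta\ge1$ because $\pp\ne\mm$. In the situation of (2), the only possible value of $\delta$ is $s$, and the hypotheses on $I'$ exclude it. The same arguments prove (1) and (2) for any $\mm$-primary ideal in place of $\mm$. Part (3) is a case of Corollary \ref{prime}.

We prove (4). There are a complete regular local ring $(P,\nn)$ of dimension $s$, with the same residue field as $R$, and a local homomorphism $P\to R$ such that $A=R/I$ is finite, torsion-free and generically \'etale over $P$. This is Cohen's structure theorem if the generic points of $A$ have characteristic zero. In equal characteristic $p$ it is Gabber's refinement \cite[Th\'eor\`eme 7.1]{GO}, since a coefficient field of $A$ lifts to $R$.

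Let $e$ be the rank of $A$ over $P$. Choose $z\in R$ whose image generates $A\otimes_P\operatorname{Frac}(P)$ as an algebra. Then $1,z,\dots,z^{e-1}$ are linearly independent over $P$ in $A$. By Krull's intersection theorem, for large $N$ we have
\begin{equation}\label{independent}
z^{e-1}\notin\sum_{i<e-1}Pz^i+I+\mm^N.
\end{equation}
Put $L=\nn R+I$ and assume also that $\mm^N\subseteq\mm L$. Let $I'\in\cC_N(I)$ be unmixed with $\dim R/I'=s$. Then $L=\nn R+I'$ by Nakayama's lemma. So $A'=R/I'$ is finite and torsion-free over $P$, of some rank $e'\ge 1$.

The characteristic polynomial of $z$ on $A'\otimes_P\operatorname{Frac}(P)$ is monic of degree $e'$. It has coefficients in $P$ because $P$ is normal, and it annihilates $z$ in $A'$ because $A'$ is torsion-free. By \eqref{independent} we must have $e'\ge e$, that is, $e(L,A')\ge e(L,A)$. For large $N$, parts (1) and (2) for the ideal $L$ now give $\ini_L(I')=\ini_L(I)$. Finally, $\ini_\mm(I')=\ini_\mm(I)$ by Lemma \ref{change}.
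\end{proof}

\begin{Remark}
The converse part of Theorem \ref{result 1} shows that these criteria are exact. If $R/I$ has an associated prime of dimension strictly between $0$ and $s$, then arbitrarily small perturbations change the Hilbert function and keep the dimension and the multiplicity. So the hypothesis on $I$ in (2) is necessary. Similarly, the dimension alone determines whether the Hilbert function is preserved if and only if $(R/I)/H^0_\mm(R/I)$ is a domain.
\end{Remark}

\begin{Corollary}\label{lc}
Let $R/I$ be generalized Cohen-Macaulay. There is $N$ such that every $I'\in\cC_N(I)$ with $\dim R/I'=s$ and $e(R/I')=e(R/I)$ satisfies
$$HF(R/I')=HF(R/I)\quad\text{and}\quad H^i_\mm(R/I')\cong H^i_\mm(R/I)\ \text{ for all } i<s.$$
If $R/I$ is a domain, the condition on the multiplicity can be omitted.
\end{Corollary}

\begin{proof}
All associated primes $\pp\ne\mm$ of $R/I$ have dimension $s$, so the Hilbert functions agree by Theorem \ref{result 2}(2) or (3). By \cite[Theorem A]{D2}, if $H^i_\mm(R/I)$ has finite length for all $i\le p$, then these modules are preserved by all sufficiently small perturbations with the same Hilbert function.
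\end{proof}

\section{An explicit order of perturbation}

In this section we bound the order that Lemma \ref{lifting} requires, and the annihilators of certain local cohomology modules of the Rees algebra. Residue fields are assumed to be infinite until the proof of Theorem \ref{result 3}.

Let $(P,\nn)$ be a complete regular local ring of dimension $v$ with residue field $\kappa$ and regular parameters $y_1,\dots,y_v$. Its extended Rees algebra
$$\cP=\cR_\nn(P)=P[Y_1,\dots,Y_v,u]/(y_1-uY_1,\dots,y_v-uY_v)$$
is regular. Write $\Gamma_u$ for the submodule of elements killed by a power of $u$. For a $P$-module $M$, let $\tau(M)$ be the least integer $\tau\ge 0$ such that $u^\tau$ kills $\Gamma_u\Tor_i^P(\cP,M)$ for all $i\ge0$. Since $\cP[u^{-1}]$ is flat over $P$, the modules $\Tor_i^P(\cP,M)$ with $i\ge1$ are $u$-torsion. We write $(2v-1)!!=1\cdot3\cdots(2v-1)$, with $(-1)!!=1$.

\begin{Lemma}\label{tau}
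$\tau(M)\le(2v-1)!!\,\hdeg(M)$.
\end{Lemma}

\begin{proof}
We use induction on $v$. If $v=0$, then $\tau(M)=0$. Let $v\ge1$.

For an exact sequence $0\to M'\to M\to M''\to0$ we have $\tau(M)\le\tau(M')+\tau(M'')$, because the kernel of $\Tor_i(\cP,M')\to\Tor_i(\cP,M)$ is $u$-torsion. The modules $\Tor_i(\cP,\kappa)$ are the Koszul homology of $uY_1,\dots,uY_v$ on $\kappa[Y,u]$, so $\tau(\kappa)\le1$. By Remark \ref{hdeg}(1) we may therefore assume that $M$ has positive depth. It then has a free resolution $F$ of length at most $v-1$. Put
$$\sigma=(2v-3)!!\,\hdeg(M),\quad H_i=H_i(\cP\otimes F),\quad \Gamma_i=\Gamma_uH_i,\quad N_i=u^\sigma\Gamma_i.$$

We first show that $\dim N_i\le1$. Choose a general $y\in\nn$ and put $Y=yt\in\cP$. We may assume that $y\notin\nn^2$, that $y$ is regular on $M$, and that $\hdeg(M/yM)\le\hdeg(M)$. We may also assume that $Y$ avoids all associated primes of the modules $\Gamma_i/N_i$ other than the graded maximal ideal $\MM$ of $\cP$.

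The ring $\cP/Y\cP$ is the extended Rees algebra of $P/yP$, and $H_i/YH_i$ embeds in $\Tor_i^{P/yP}(\cP/Y\cP,M/yM)$. Also $\Gamma_i/Y\Gamma_i$ embeds in $H_i/YH_i$. Indeed, $\Gamma_i=H_i$ for $i\ge1$, and $Y$ is regular on $H_0/\Gamma_0\subseteq M[t,u]$. By induction, $N_i\subseteq Y\Gamma_i$. Let $\QQ\ne\MM$ be a graded prime containing $u$ and $Y$. Since $Y$ is regular on $(\Gamma_i/N_i)_\QQ$, we get $(N_i)_\QQ=Y(N_i)_\QQ$, so $(N_i)_\QQ=0$. Hence $N_i/YN_i$ has finite length, and $\dim N_i\le1$.

Now let $\QQ$ be a graded prime of height at least $v$ that contains $u$. The complex $(\cP\otimes F)_\QQ$ has no local cohomology in degrees at most $0$, because its length is less than $\operatorname{depth}\cP_\QQ$. So in the spectral sequence with $E_2^{p,-i}=H^p_\QQ((H_i)_\QQ)$ we have $E_\infty^{0,-i}=0$. No differential enters $E^{0,-i}$, and at most $v-1$ non-zero differentials leave it. Their targets are subquotients of modules $H^p_\QQ((\Gamma_l)_\QQ)$ with $p\ge2$ and $l\ge1$. These are killed by $u^\sigma$, since multiplication by $u^\sigma$ on $\Gamma_l$ factors through $N_l$. Therefore $u^{(v-1)\sigma}$ kills $H^0_\QQ((H_i)_\QQ)$.

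Applying this at the one-dimensional primes in the support of $N_i$, we see that $u^{(v-1)\sigma}N_i$ has finite length. Applying it at $\MM$, we get $u^{2(v-1)\sigma}N_i=0$. Thus $\tau(M)\le(2v-1)\sigma$.
\end{proof}

\begin{Proposition}\label{bounds}
Let $R$ be complete, $A=R/I$, $s=\dim A\ge1$ and $B=\cR_\mm(A)$. Put $h=\hdeg(A)$, $\gamma=(2s+1)!!$, and
$$c=(s!+\gamma)h,\qquad b=(s!+(s+3)\gamma)h-1.$$
\begin{enumerate}
\item $I\cap\mm^k\subseteq\mm^{k-c}I$ for all $k$.
\item If $\qq$ is a prime of $B$ containing $u$ and $H^1_\qq(B_\qq)$ has finite length, then $u^bH^1_\qq(B_\qq)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $x=x_1,\dots,x_s$ and $r=s!h-1$ as in Remark \ref{hdeg}(3). Let $\Lambda\to R$ be a coefficient field or a Cohen ring, and map $P=\Lambda[[X_1,\dots,X_s]]$ to $R$ by $X_i\mapsto x_i$. Then $v=\dim P$ is $s$ or $s+1$. The ring $A$ is finite over $P$, and $\mm^kA\subseteq\nn^{k-r}A$ for all $k$. Since $\nn A$ is a reduction of $\mm A$, the homological degree of an $A$-module is the same over $P$ as over $A$. By Lemma \ref{tau}, $\tau(A)\le\gamma h$.

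(1) Choose a finite free $P$-module $F$ and a $P$-linear map $\psi:F\to R$ with $R=\psi(F)+I$. Put $K=\psi^{-1}(I)$. The degree $k$ part of $\Gamma_u(\cP\otimes A)$ is $(K\cap\nn^kF)/\nn^kK$. Hence $K\cap\nn^kF\subseteq\nn^{k-\gamma h}K$ for all $k$.

From $\mm^{r+1}\subseteq(x)\mm^r+I$ we obtain, by induction on $k\ge r+1$,
$$\mm^k\subseteq(x)^{k-r}\mm^r+\mm^{k-r-1}I\subseteq\psi(\nn^{k-r}F)+\mm^{k-r-1}I.$$
Therefore
$$I\cap\mm^k\subseteq\psi(K\cap\nn^{k-r}F)+\mm^{k-r-1}I\subseteq\mm^{k-r-1-\gamma h}I=\mm^{k-c}I.$$
For $k\le r$ there is nothing to prove.

(2) The ring $B$ is finite over $\cP$. We first show that $u^b$ kills $\Gamma_u\Ext^j_\cP(B,\cP)$ for all $j>v-s$. Put $X=\cP\otimes^{\mathbf L}_PA$, and let $Z$ be the cone of the natural map $X\to B$. The module $H_0(Z)$ is killed by $u^r$. The remaining homology modules of $Z$ are the $\Gamma_u\Tor_i(\cP,A)$ for $0\le i\le v$. So $u^{r+(v+1)\gamma h}$ kills $\Ext^j_\cP(Z,\cP)$.

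Next, $\Ext^j_\cP(X,\cP)$ is the $j$-th cohomology of $\cP\otimes^{\mathbf L}_P\mathbf R\!\operatorname{Hom}_P(A,P)$. It has a filtration whose factors are subquotients of $\Tor_i(\cP,\Ext_P^{j+i}(A,P))$ for $i\ge0$. The factor for $i=0$ is the quotient of $\Tor_0$ by a $u$-torsion submodule. By local duality $\Ext^l_P(A,P)=K^{v-l}(A)$, and $v-l<s$ for $l\ge j$. So Lemma \ref{tau} gives
$$\sum_{l\ge j}\tau(\Ext^l_P(A,P))\le\gamma\sum_{i<s}\hdeg(K^i(A))\le\gamma h.$$
Thus $u^{\gamma h}$ kills $\Gamma_u\Ext^j_\cP(X,\cP)$. The assertion now follows from the exact sequence
$$\Ext^j_\cP(Z,\cP)\to\Ext^j_\cP(B,\cP)\to\Ext^j_\cP(X,\cP)$$
and the inequality $r+(v+2)\gamma h\le b$.

Let $\qq$ be as in (2). Then $\dim B_\qq\ge2$, since $B_\qq$ has positive depth and its top local cohomology has infinite length. The annihilator of $B$ in $\cP$ has height at least $v-s$. So the contraction $\QQ$ of $\qq$ to $\cP$ has height $\eta\ge v-s+2$. The module $H^1_\qq(B_\qq)$ is a direct summand of $H^1_\QQ(B_\QQ)$. By local duality over $\cP_\QQ$, its Matlis dual is a submodule of finite length of $\Ext^{\eta-1}_\cP(B,\cP)_\QQ$. Such a submodule is $u$-torsion, so it is killed by $u^b$.
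\end{proof}

\begin{proof}[Proof of Theorem \ref{result 3}]
We may replace $R$ by the completion of $R[X]_{\mm R[X]}$. This does not change Hilbert functions, the homological degree, or the set of dimensions of associated primes. So we may assume that the residue field is infinite, and we use the notation of Proposition \ref{bounds}. We have
$$c+b+1=(2\cdot s!+(s+4)\gamma)h\le(s+5)\gamma h\le(2s+2)!\,h=N.$$
By Lemma \ref{lifting}, $E=\ini_\mm(I')/\ini_\mm(I)$ is defined and has a lifting $\cE$ of order $b+1$. Suppose that $E\ne0$ and put $\delta=\dim E$. By \eqref{difference}, we must show that $\delta\ge1$ and that $A$ has an associated prime of dimension $\delta$.

We use the following observation. For a prime $\qq$ containing $u$, the module $H^0_\qq(B_\qq/u^{b+1}B_\qq)$ embeds in $H^1_\qq(B_\qq)$. If the latter has finite length, the former is killed by $u^b$. Since $u$ is a non-zero-divisor, we conclude:

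\smallskip
\noindent $(*)$ If $H^1_\qq(B_\qq)$ has finite length, then every submodule of finite length of $B_\qq/u^{b+1}B_\qq$ maps to zero in $B_\qq/uB_\qq$.
\smallskip

Let $\qq$ be a minimal prime of $E$ of dimension $\delta$. Then $\cE_\qq$ has finite length and $E_\qq\ne0$. By $(*)$ and Remark \ref{facts}(2), (3), there is $\pp\in\Ass A$ with $\dim(B/\tilde\pp)_\qq=1$. So $\qq$ is a minimal prime of $\gr_\mm(R/\pp)$, and $\delta=\dim R/\pp$.

It remains to exclude $\delta=0$. Suppose that $\delta=0$, so that $\cE$ has finite length. Write $H=H^0_\mm(A)=I_1/I$. The ring $R/I_1$ has dimension $s$, positive depth, and homological degree $h-\ell(H)$. So $(*)$ also holds for $\cR_\mm(R/I_1)$, and its hypothesis is satisfied at the graded maximal ideal. Applying it to the image of $\cE$, we see that $E$ maps to zero in $\gr_\mm(R/I_1)$. That is,
$$E_k\subseteq(H\cap\mm^kA)/(H\cap\mm^{k+1}A)\quad\text{for all }k.$$
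By Proposition \ref{bounds}(1) for $I_1$, we have $I_1\cap\mm^c\subseteq\mm^{\ell(H)}I_1\subseteq I$. Hence $H\cap\mm^cA=0$, and $E$ lives in degrees less than $c$. But $E$ lives in degrees at least $N$, because $I'\in\cC_N(I)$. This contradiction completes the proof.
\end{proof}

We end with two examples on the size of $N$.

\begin{Remark}
Let $R=\kappa[[x,y]]$.
\begin{enumerate}
\item The order in Theorem \ref{result 3} must grow at least linearly. The ideal $I=(y^e)$ has $\hdeg(R/I)=e$. The ideal $(xy^e,y^{e+1})\in\cC_e(I)$ has the same dimension and multiplicity, and a different Hilbert function.
\item The orders in Theorem \ref{result 1} and Theorem \ref{result 2}(3) cannot be bounded in terms of the dimension and the homological degree. The prime ideal $I=(y^2-x^{2n+1})$ has $\hdeg(R/I)=2$, while $(y^2,x^{2n}y)\in\cC_{2n+1}(I)$ has dimension one and multiplicity one.
\end{enumerate}
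\end{Remark}

\end{document}
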